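\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\square$\medskip\par}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Maximally Smooth Splines of Optimal Approximation Order on
Quadrilateral and Hexahedral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every degree $p \ge 2$, we construct isogeometric spaces on unstructured
quadrilateral and hexahedral meshes that keep the main properties of tensor
product splines. The spaces are nested and have local nonnegative bases. Their
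elements consist of finitely many pieces of degree $p$ and are $C^{p-1}$ on the
whole domain. Under uniform refinement, they approximate with optimal order in
$L^2$, $H^1$, and $H^2$. The underlying geometry maps degenerate to order $p$ at
the singularities of the mesh, and such maps exist arbitrarily close to any given
parametrization.
\end{abstract}

\section{Introduction}

Isogeometric Analysis approximates functions on a domain $\Omega \subset \R^d$
by compositions $z \circ \bx^{-1}$, where $z$ and the geometry map $\bx$ come from
the same spline space. If $\Omega$ is a regular image of a cube, one can use
tensor product splines of degree $p$ with simple knots of spacing $h$. The
resulting spaces $V_h$ are nested, have the maximal smoothness $C^{p-1}$, need only
about one B-spline per element, and satisfy
\begin{equation}
\label{eq:goal}
 \inf_{f_h \in V_h} \|f-f_h\|_{H^m(\Omega)} = O(h^{p+1-m})
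 ,\quad m \in \{0,1,2\},
\end{equation}
for smooth $f$, see \cite{Bazilevs}. Most domains, however, call for an
unstructured mesh, with vertices ($d=2$) or edges ($d=3$) shared by $n \neq 4$
cells. A basic question of the subject is whether these properties can be kept on
such a mesh.

The established constructions give up some of them. For planar analysis-suitable
$G^1$ parametrizations \cite{CST}, optimal estimates were recently proved in
\cite{HTT}. There, the functions are $C^1$ across interfaces and at most $C^{p-2}$
inside the patches, because maximal smoothness causes locking. For the
trivariate $C^1$ spaces of \cite{KV}, approximation is studied numerically.
Subdivision preserves maximal smoothness away from the singularities, but it needs
infinitely many pieces, and its order is limited by the rate at which the mesh
contracts there \cite{Takacs}. Tuning this rate has given optimal or nearly
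optimal orders in experiments with low degree \cite{MaMa,ZT}. Almost-$C^1$ splines
\cite{TT} are not $H^2$-conforming, and blending \cite{KTC} raises the degree.

Another approach keeps parametric smoothness and lets the derivatives of $\bx$
vanish at the singularities. It goes back to Peters \cite{Peters91} and to Reif's
D-patches \cite{Reif97}, and it has been used with bicubic \cite{NP,TSH} and
tricubic \cite{Peters20,YP} $C^1$ splines. Reif \cite{Reif23} showed that the usual
bivariate D-patch functions are in general not in $H^2$ and determined the missing
conditions. He asked for bases of conforming spaces, for their approximation
power, and for a trivariate theory.

In this paper, we show that degenerate geometry maps give a positive answer to the
basic question, for both $d=2$ and $d=3$ and for every $p \ge 2$. We construct
nested spaces $V_h \subset C^{p-1}(\Omega)$ of degree $p$ with simple uniform knots
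and a local nonnegative basis (Theorem~\ref{thm:basis}), and we prove
\eqref{eq:goal} for them (Theorem~\ref{thm:approx}). The geometry map must have a
special form, and every parametrization is a uniform limit of maps of that form
(Theorem~\ref{thm:exist}). Valences are arbitrary, and singular edges may meet in
any way at interior vertices. At the boundary we make an assumption that always
holds after one layer of cells is added. For example, tricubic $C^2$ splines on
such a hexahedral mesh give a conforming method of optimal order for the
biharmonic equation. To our knowledge, the result is new even for bicubic splines.

Two observations drive the proof. First, a spline of degree $p$ can contract
distances from a singularity like $\rho \mapsto \rho^p$. The distortion of such a
map is resolved by the mesh everywhere except within physical distance $h^{p-1}$
of the singularity. In that region, affine approximation has $H^2$-error
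$O(h^{p-1})$, which is exactly what \eqref{eq:goal} allows. Second, where singular
edges meet, we collapse a small box of parameters to a point. The geometry map then
has a product structure along each singular edge, all the way into the vertex.

Several ingredients are borrowed. Planar singular maps of higher order underlie
Reif's TURBS \cite{Reif98}, which are $G^k$ surfaces of bidegree $2k+2$, and our
planar models are maps of this kind. The link between contraction and order is
familiar from subdivision \cite{MaMa,Takacs}. Collapsed parameter sets, and bases
built from barycentric coordinates of control points, are used for polar splines
\cite{TSHH}; see also \cite{TT}.

Section~\ref{sec:setting} defines the spaces and constructs their bases.
Section~\ref{sec:aux} contains the local analysis, and Section~\ref{sec:result}
the theorems on approximation and existence. We close with some open questions.

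\section{D-maps and D-splines}
\label{sec:setting}

Fix $d \in \{2,3\}$ and $p \ge 2$. The spacing $h$ runs through the negative powers
of $2$. Constants hidden in $\lesssim$ and $\approx$ may depend on $p$, the mesh,
and the fixed maps introduced below, but not on $h$ or on the function being
approximated.

A {\em mesh} is a compact $d$-manifold $\Gamma$ with boundary, glued isometrically
from finitely many unit cubes so that any two of them meet in a common face or not
at all. The {\em cone} of a vertex is obtained by replacing each cube at that vertex
by an orthant $[0,\infty)^d$. For an interior vertex with $d=2$, it is the
{\em star} $C_n$ formed by $n \ge 3$ quadrants. For $d=3$, the mesh looks like
$C_n \times \R$ along an interior edge. Such a vertex or edge is {\em singular} if
$n \neq 4$. The {\em poles} of $\Gamma$ are the singular vertices if $d=2$, and the
interior vertices whose cone is not of the form $C_n \times \R$ if $d=3$. We assume
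that the cone of each boundary vertex is $C_n \times [0,\infty)$ or a product of
lines and half-lines. Any mesh has this property once the layer
$\partial\Gamma \times [0,1]$ is attached.

A {\em spline} with spacing $h$ is a function that is a tensor product spline of
degree $p$ with simple knots $h\Z$ on each cube, and that is $C^{p-1}$ across each
interior facet when the two adjacent cubes are placed side by side. The splines on
$\Gamma$ form the space $S_h$, and the cells of the knot grid are called
{\em elements}. On each cube, we expand splines in uniform B-splines. Smoothness
across a facet means that the two parts of every B-spline cut by that facet have the
same coefficient. Summing over the classes generated by these identifications gives
a basis $(B_\iota)$ of $S_h$. It is a nonnegative partition of unity with supports
of diameter $O(h)$. A spline vanishes on an element if and only if the coefficients
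of all $B_\iota$ that are {\em active}, i.e., not identically zero, on that element
vanish.

Consider now the cone of a pole, or a star $C_n$. The orthants containing its $j$th
ray form a product $C^j \times [0,\infty)$, where $C^j$ is a line in the planar case
and a star in the spatial case. We write $(u^j,u_j)$ for the points of this
product and set $u_j := 0$ elsewhere. For a dyadic number $b \ge 0$, let
\[
 \sigma_j := \max\{u_j-b,0\}
 ,\quad
 \rho := \sum_j \sigma_j
 .
\]
The set $\{\rho=0\}$ is called the {\em box}. If the $N_j$ are vector-valued splines,
then so is
\begin{equation}
\label{eq:Y}
 Y := \sum_j \sigma_j^p\, N_j(u^j)
 .
\end{equation}
We only need this map in a neighborhood of the box.

\begin{definition}
\label{def:planar}
Number the rays of $C_n$ cyclically, and let $u^j$ be positive between the rays $j$
and $j+1$. An $\R^2$-valued map \eqref{eq:Y} with $b=0$ is a {\em planar model} if
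the vectors $e_j := N_j(0)$ wind once around the origin and
\[
 \det[e_j,e_{j+1}] > 0
 ,\quad
 \det[e_j,N_j'(0)] > 0
 \quad\text{for all } j.
\]
\end{definition}
With $\R^2=\C$ and $\omega := \exp(2\pi\ii/n)$, the choice
$N_j(t) = \omega^j(1+\ii t)$ gives the {\em standard model} $X$. In the coordinates
$(u,v)=(u_j,u_{j+1})$ of the $j$th quadrant,
\[
 X(u,v) = \omega^j u^p(1+\ii v) + \omega^{j+1} v^p (1-\ii u)
 .
\]
A symmetry of $C_n$ changes $X$ only by a linear map. For $p=2$, the pieces of a
planar model are biquadratic D-maps in the sense of \cite{Reif23} near the apex. For
$p \ge 3$, their degeneracy is of higher order.

\begin{definition}
\label{def:spatial}
An $\R^3$-valued map \eqref{eq:Y} with $0<b<1/4$ on the oriented cone of a pole is a
{\em spatial model} if
\begin{itemize}
\item[i)]
for each singular ray $j$, we have $N_j = e_j + L_jX$ near the apex of $C^j$, with an
invertible $(3\times 3)$-matrix $[L_j,e_j]$;
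\item[ii)]
in each orthant and for each numbering $1,2,3$ of its rays, the determinants
\[
\begin{array}{ll}
 \det[N_1,N_2,N_3] & \text{for } u_1=u_2=u_3=b,\\
 \det[\partial_1N_3,N_2,N_3] & \text{for } u_1\le u_2=u_3=b,\\
 \det[\partial_1N_3,\partial_2N_3,N_3] & \text{for } u_1,u_2 \le u_3=b,
 \text{ off the singular rays},
\end{array}
\]
are positive if the numbering is positively oriented, and negative otherwise.
\end{itemize}
\end{definition}
The second property will give regularity of $Y$. The first one says that
\begin{equation}
\label{eq:product}
 Y = \sigma_j^p\,(e_j + L_jX)
\end{equation}
near the singular ray $j$. This is the purpose of the box: since $b>0$, the
summands of the other rays vanish there.

Choose a model at each pole, and let $\Gamma^*$ be the mesh with each box collapsed
to a point. By Lemma~\ref{lem:chart} below, $\Gamma^*$ is a $C^{p-1}$-manifold with
corners that has three kinds of charts. The models $Y$ are the {\em pole charts}.
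For $d=3$, the maps $(u,v,w) \mapsto (y,w) := (X(u,v),w)$ on $C_n \times \R$ are the
{\em edge charts}, used at points of singular edges outside the boxes. All other
points have {\em flat charts}, obtained by placing the adjacent cubes side by side.

Let $h_0$ be so small that all models are splines with spacing $h_0$, and that the
charts and formula \eqref{eq:product} are valid within distance $(2p+2)h_0$ of the
respective boxes and edges. For $d=3$, we also require $b \in h_0\Z$ and $ph_0<b$.

\begin{definition}
\label{def:D}
For $h \le h_0$, the space $W_h$ of {\em D-splines} consists of all $z \in S_h$ such
that
\begin{itemize}
\item[i)]
on the union of the elements meeting a given box, $z$ is an affine function of $Y$;
\item[ii)]
for $d=3$, on the elements outside the boxes that meet a singular edge,
$z = a_0(w) + [a_1(w),a_2(w)]\cdot X(u,v)$ with splines $a_0,a_1,a_2$.
\end{itemize}
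A map $\bx \in W_{h_0}^d$ is a {\em D-map of degree $p$} if it induces an injective
map on $\Gamma^*$ whose derivative is invertible in every chart. In this case, we set
\[
 \Omega := \bx(\Gamma)
 ,\quad
 V_h := \{ z \circ \bx^{-1} : z \in W_h\}
 .
\]
\end{definition}
D-splines are constant on the boxes, so $V_h$ is well defined. The domain $\Omega$ is
Lipschitz, and Sobolev spaces refer to its interior.

\begin{theorem}
\label{thm:basis}
The spaces $V_h$ contain the affine functions and satisfy
\[
 V_h \subset V_{h/2} \subset C^{p-1}(\Omega) \cap W^{p,\infty}(\Omega)
 .
\]
Each $V_h$ has a basis of $O(h^{-d})$ nonnegative functions that sum to one and have
supports of diameter $O(h)$.
\end{theorem}
\begin{proof}
We have $S_h \subset S_{h/2}$, and the sets on which conditions i) and ii) are
imposed shrink with $h$. Hence the spaces $W_h$ are nested, and they contain the
constants and the components of $\bx$. Near each point of $\Gamma^*$, in a suitable
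chart, a D-spline is affine, or affine in $y$ and a spline in $w$, or a tensor
product spline. It is therefore of class $W^{p,\infty}$. The same holds for $\bx$,
and for $\bx^{-1}$ by the inverse function theorem.

For each box, call the set of B-splines active on the elements in i) a
{\em pole cluster}. The B-splines active on the elements in ii) are products
$B_\kappa(u,v)B_a(w)$, where $B_\kappa$ runs through the cluster at the apex of
$C_n$. Whether such a product belongs to a pole cluster depends only on $a$. For each
$a$ for which it does not, these products form an {\em edge cluster}. The clusters
are disjoint. To each member $B_\iota$ of a cluster, assign as control point
$P_\iota$ the coefficient of $B_\iota$ in $Y$, or that of $B_\kappa$ in $X$,
respectively.

Let $z = \sum z_\iota B_\iota$. Condition i) says that $z_\iota$ is an affine function
of $P_\iota$ on each pole cluster. Condition ii) says that, for each $a$, the
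coefficient of $B_\kappa B_a$ is an affine function of the coefficient of $B_\kappa$
in $X$. Inside a pole cluster, this follows from i) and \eqref{eq:product}. Thus
$z \in W_h$ if and only if $z_\iota$ is an affine function of $P_\iota$ on each
cluster.

The control points of a cluster span their ambient space affinely, because the images
of $Y$ and $X$ have interior points. Enclose them in a simplex with barycentric
coordinates $\beta_r$. The sums $\sum_\iota \beta_r(P_\iota)B_\iota$ over the
individual clusters, together with the B-splines outside all clusters, form a
nonnegative basis of $W_h$ that sums to one. The claim on the supports follows since
$\bx$ is Lipschitz and collapses the boxes.
\end{proof}

For an affine function $\ell$, we call the sum $\sum_\iota \ell(P_\iota)B_\iota$ over
a pole cluster the {\em truncation} of $\ell$. It is a D-spline that equals
$\ell \circ Y$ near the box and vanishes beyond distance $O(h)$ from it.

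\section{Auxiliary results}
\label{sec:aux}

A model is strongly anisotropic near the box. In each orthant, we measure this by
\[
 s_i := \sigma_i + \rho^{p/(p-1)}
 ,\quad
 J := \min_i s_i^{p-1}
 ,\quad
 \delta := |Y|
 ,
\]
where $i=1,\dots,d$, and we write $s^{-\gamma} := \prod_i s_i^{-\gamma_i}$.
Derivatives of high order are taken elementwise.

\begin{lemma}
\label{lem:model}
For a model $Y$ and sufficiently small $\rho>0$, the following holds:
\begin{itemize}
\item[a)] $\delta \approx \rho^p$ and $s_i^p \lesssim \delta \lesssim J$.
\item[b)] $|\partial^\gamma Y| \lesssim s_i^p\, s^{-\gamma}$ whenever $\gamma_i \ge 1$.
\item[c)] $|\det DY| \approx (s_1\cdots s_d)^{p-1}$. For $d=3$, this is asserted
outside any fixed neighborhood of the singular rays.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u^*$ be the point of the box with coordinates $\min\{u_j,b\}$. The values of the
$N_j$ and of their first derivatives at $u$ and $u^*$ differ by $O(\rho)$, and
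$u_j^*=b$ whenever $\sigma_j>0$.

a) By the definitions, the vectors $N_j$ with $\sigma_j>0$ are linearly independent
at $u^*$, and uniformly so by compactness. This gives $\delta \approx \rho^p$. The
rest follows from $\rho^{p/(p-1)} \le s_i \lesssim \rho$.

b) The $j$th summand of \eqref{eq:Y} contributes nothing if $\gamma_j>p$, and
$O(s_j^{p-\gamma_j})$ otherwise. Since all $s_k$ are bounded, this suffices for
$j=i$. For $j \neq i$, use in addition
$s_j^p \lesssim s_i^{p-1} \lesssim s_i^{p-\gamma_i}$.

c) Expand the determinant multilinearly in the columns
\[
 \partial_i Y = p\,\sigma_i^{p-1}N_i + \sum_{j \neq i}\sigma_j^p\,\partial_iN_j
 .
\]
Up to positive constants, the determinants listed in Definitions~\ref{def:planar}
and~\ref{def:spatial} occur with the factors
\[
\begin{array}{ll}
 (\sigma_1\sigma_2)^{p-1},\quad \sigma_j^{2p-1} & \text{for } d=2,\\
 (\sigma_1\sigma_2\sigma_3)^{p-1},\quad
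 \sigma_i^{p-1}\sigma_j^{2p-1}\ (i \neq j),\quad
 \sigma_j^{3p-1} & \text{for } d=3.
\end{array}
\]
Let $T$ be the sum of all these monomials. When one of them is not zero, $u^*$ lies in
the set on which the sign of its determinant is prescribed. So these terms have a
common sign, and their sum is $\approx T$ in modulus. The remaining terms carry the
factor $(\sigma_1\sigma_2)^p$ if $d=2$. If $d=3$, they carry
$\sigma_i^p\sigma_j^{2p-1}$ or $\sigma_i^{p-1}\sigma_j^p\sigma_k^p$ with distinct
indices, or they are $O(\rho^{3p})$. All of them are $O(\rho T)$. Finally, if
$\sigma_d$ is the largest of the $\sigma_i$, then
\[
 T \approx \rho^{p-1}\prod_{i<d}(\sigma_i^{p-1}+\rho^p) \approx (s_1\cdots s_d)^{p-1}.
\]
\end{proof}

\begin{lemma}
\label{lem:chart}
A model $Y$ maps a neighborhood of the collapsed box homeomorphically onto a ball. Off
the box and the singular rays, it is a $C^{p-1}$-diffeomorphism. As a function on the
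ball, $1/J$ is square integrable.
\end{lemma}
\begin{proof}
We treat $d=2$ first and then $d=3$. For small $\rho_0$, the map $Y$ is a local
homeomorphism on $\{0<\rho<\rho_0\}$, and a local diffeomorphism off the singular
rays. This follows from Lemma~\ref{lem:model}c), and near singular rays from
\eqref{eq:product} and the planar case. Since $\delta \approx \rho^p$, for small $r$
the set $A := \{0<\rho<\rho_0,\ \delta<r\}$ is mapped properly to the punctured ball
of radius $r$, so it is a covering of that ball. Each component of $A$ is mapped onto
the punctured ball and hence meets every set $\{0<\rho<\varepsilon\}$. For small
$\varepsilon$, this set is connected and contained in $A$. Thus $A$ is connected.

For $d=2$, the number of sheets is the winding number of
$Y = \sum_j\sigma_j^pe_j + O(\rho^{p+1})$ along $\rho=\varepsilon$, which is one. For
$d=3$, there is one sheet because the punctured ball is simply connected.

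For $d=3$, integrability follows from $J \gtrsim \delta$. For $d=2$, on the part
$v \le u$ of a quadrant,
\[
 \frac{|\det DY|}{J^2} \approx \frac{u^{p-1}}{v^{p-1}+u^p} \le \frac{1}{\sqrt{uv}}
 ,
\]
because $v^{p-1}+u^p \ge v^{1/2}u^{p-p/(2p-2)} \ge v^{1/2}u^{p-1/2}$. The part
$u \le v$ is symmetric.
\end{proof}

We use the standard quasi-interpolant $\Pi g = \sum_a \lambda_a(g)B_a$ onto univariate
splines. Here $\lambda_a$ is a dual functional given by integration against a function
of size $O(1/h)$ on the support of $B_a$, see \cite[Section~4.6]{Schumaker}. On $\R$,
we take the $\lambda_a$ to be translates of one functional, symmetrized about the
center of its B-spline. Then the tensor product $\Pi = \Pi_1\cdots\Pi_d$ does not
depend on the choice of a flat chart. On $[0,\infty)$, we use a $(p+1)$-fold knot at
$0$. The {\em clamped} variant of $\Pi$ omits the first two B-splines.

\begin{lemma}
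\label{lem:1d}
Let $E$ be a knot interval, $\tilde E$ its $ph$-neighborhood, $q \in \{2,\infty\}$, and
$m \le 2$. For $g \in W^{l,q}$,
\begin{align}
\label{eq:stab}
 \|(\Pi g)^{(m)}\|_{L^q(E)} &\lesssim h^{l-m}\|g^{(l)}\|_{L^q(\tilde E)},
 && 0 \le l \le m,\\
\label{eq:err}
 \|(g-\Pi g)^{(m)}\|_{L^q(E)} &\lesssim h^{l-m}\|g^{(l)}\|_{L^q(\tilde E)},
 && m \le l \le p+1.
\end{align}
For $l=p+1$, it suffices that $g$ is in $W^{p,q}$ and elementwise in $W^{p+1,q}$. The
clamped variant satisfies \eqref{eq:stab} with $l=0$, and it satisfies \eqref{eq:err}
if $g^{(k)}(0)=0$ for $k<\min\{l,2\}$.
\end{lemma}
\begin{proof}
For $l=0$, estimate \eqref{eq:stab} follows from the bound on $\lambda_a$ and
$|B_a^{(m)}| \lesssim h^{-m}$. For $l \ge 1$, let $g_0$ be the Taylor polynomial of $g$
of degree $l-1$ at the left end of $\tilde E$. If $l=p+1$, add to it the truncated
powers of degree $p$ that reproduce the jumps of $g^{(p)}$. Then $\Pi g_0=g_0$, and
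$\|(g-g_0)^{(k)}\| \lesssim h^{l-k}\|g^{(l)}\|$ on $\tilde E$ for $k \le l$. Both claims
follow by applying the case $l=0$ to $g-g_0$. The clamped variant differs from $\Pi$ on
$E$ only if $0 \in \tilde E$, and then $g_0$ satisfies the boundary conditions.
\end{proof}

From now on, $m \in \{0,1,2\}$, the spacing $h$ is sufficiently small, and
\[
 \tn{g} := \|g\|_{H^{p+1}} + \|g\|_{W^{2,\infty}}
 .
\]
On the image of a model, $\delta$ is the distance from the origin, and we set
\[
 \cN g := \sum_{k=2}^{p+1}\delta^{k-2}|D^kg|
 .
\]
Suppose that $g(0)=0$ and $Dg(0)=0$, so that $|D^kg| \lesssim \delta^{2-k}\tn{g}$ for
$k \le 2$. Let $\vartheta$ be smooth off the origin with
$|D^k\vartheta| \lesssim \delta^{-k}$ for $0 \le k \le p+1$. The Leibniz rule gives
$\cN(\vartheta g) \lesssim \tn{g} + \delta\sum_{k=3}^{p+1}|D^kg|$. Since $1/J \in L^2$
and $\delta \lesssim J$, we obtain
\begin{equation}
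\label{eq:outer}
 \|J^{-1}\cN(\vartheta g)\|_{L^2} \lesssim \tn{g}
 .
\end{equation}
If $\vartheta$ is supported in $\{\delta \lesssim h^{p-1}\}$, then also
\begin{equation}
\label{eq:inner}
 \|\vartheta g\|_{H^m} \lesssim h^{(p-1)(3-m)}\tn{g} \le h^{p+1-m}\tn{g}
 ,
\end{equation}
since the two exponents differ by $(p-2)(2-m) \ge 0$. The next lemma is the central
estimate.

\begin{lemma}
\label{lem:main}
Let $Y$ be a model. For $d=2$, let $\theta=1$. For $d=3$, let $\theta$ be smooth off
the origin, homogeneous of degree zero, and zero near the directions $e_j$ of the
singular rays. Then there are a ball $U$ about the origin, which may be taken
arbitrarily small, and linear operators $R_h$ such that
\[
 \|\theta g - R_hg\|_{H^m(U)} \lesssim h^{p+1-m}\tn{g}
\]
for all $g$ on $2U$ with $g(0)=0$ and $Dg(0)=0$. The function $(R_hg)\circ Y$ is a
spline that vanishes on all elements meeting the box or a singular ray.
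\end{lemma}
\begin{proof}
Let $K$ be a large constant. Let $\chi_h$ be a rescaled smooth cutoff function with
$\chi_h=0$ for $\delta \le Kh^{p-1}$ and $\chi_h=1$ for $\delta \ge 2Kh^{p-1}$. Define
\[
 \varphi := \chi_h\theta g
 ,\quad
 R_hg := \big(\Pi(\varphi \circ Y)\big)\circ Y^{-1}
 .
\]
On the support of $\varphi \circ Y$, both $\rho$ and all $s_i$ are
$\gtrsim K^{1/(p-1)}h$. By \eqref{eq:product}, this support also keeps a fixed distance
from the singular rays. For large $K$, the quasi-interpolant therefore involves flat
charts only, and it vanishes on the elements named in the lemma.

Let $E$ be an element on which $\varphi\circ Y$ or its quasi-interpolant is not zero,
and let $\tilde E$ be the concentric cube of side $(2p+1)h$. The functions $\rho$ and
$s_i$ are Lipschitz. Hence we can fix $K$ so that $s_i \ge h$ on $\tilde E$, and so that
$s_i$, $\delta$, $J$, and $|\det DY|$ vary there by bounded factors only. We treat them
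as constants and write
\[
 \mu := \max_i s_i
 ,\quad
 \eta := \|(\cN\varphi)\circ Y\|_{L^2(\tilde E)}
 ,\quad
 F := (I-\Pi)(\varphi\circ Y)
 .
\]
We claim that, for $|\alpha| \le 2$ and $\alpha_i \ge 1$,
\begin{equation}
\label{eq:claim}
 \|F\|_{L^2(E)} \lesssim h^{p+1}\eta
 ,\quad
 \|\partial^\alpha F\|_{L^2(E)} \lesssim h^{p+1-|\alpha|}s_i^{p-1}\eta
 .
\end{equation}
To prove this, split $\varphi = P + r$. Here $P$ is the polynomial of total degree at
most $p$ for which $(\partial^\beta r)\circ Y$ has mean zero on $\tilde E$ for all
$|\beta| \le p$. We estimate the two parts separately.

{\em The remainder.}
Since $|DY| \lesssim \mu^{p-1}$, repeated use of Poincar\'e's inequality on $\tilde E$
gives
\begin{equation}
\label{eq:poincare}
 \|(D^kr)\circ Y\|_{L^2(\tilde E)} \lesssim (h\mu^{p-1})^{p+1-k}\,\delta^{1-p}\,\eta
 ,\quad 0 \le k \le p+1.
\end{equation}
As $\mu^p \lesssim \delta$, the right hand side is
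$\lesssim h^{p+1-k}\mu^{(p-1)(1-k)}\eta$. By Lemma~\ref{lem:model}b),
\begin{equation}
\label{eq:DY}
 |\partial_iY| \lesssim s_i^{p-1}
 ,\quad
 |\partial_i\partial_jY| \lesssim s_i^{p-1}/h
 .
\end{equation}
The chain rule now shows that $r \circ Y$ satisfies the bounds \eqref{eq:claim} on
$\tilde E$. Then $\Pi(r\circ Y)$ satisfies them on $E$. For the second bound, use
\eqref{eq:stab} with $l=1$ in direction $i$ and with $l=0$ in the other directions.

{\em The polynomial.}
Since $h\mu^{p-1} \lesssim \delta$, estimate \eqref{eq:poincare} gives
$\|(\cN r)\circ Y\|_{L^2(\tilde E)} \lesssim \eta$, and so the same bound holds for
$\cN P$. The functions $(\partial^\beta P)\circ Y$ are elementwise polynomials of
bounded degree. Hence
\[
 M := \sup_{\tilde E}\,(\cN P)\circ Y \lesssim h^{-d/2}\eta
 .
\]
The function $G := P\circ Y$ has bounded weak mixed derivatives of order up to $p$ in
each variable. We use the identity
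\begin{equation}
\label{eq:tele}
 I-\Pi = \sum_{j=1}^d \Pi_1\cdots\Pi_{j-1}(I-\Pi_j)
 .
\end{equation}
Apply Lemma~\ref{lem:1d} with $q=\infty$, taking $l=\alpha_k$ in the directions $k<j$
and $l=p+1$ in direction $j$. The $j$th summand of $\partial^\alpha(G-\Pi G)$ is then
bounded on $E$ by a multiple of
\begin{equation}
\label{eq:summand}
 h^{p+1-\alpha_j}\sup_{\tilde E}|\partial^\gamma G|
 ,
\end{equation}
where $\gamma$ is $\alpha$ with its $j$th entry replaced by $p+1$.

The derivative $\partial^\gamma G$ is a sum of terms
$(D^kP\circ Y)[\partial^{\gamma^1}Y,\dots,\partial^{\gamma^k}Y]$ with
$\gamma^1+\dots+\gamma^k=\gamma$. Since $Y$ has degree $p$ in $u_j$, at least two
factors of each nonzero term contain $\partial_j$. We can therefore select one factor
containing $\partial_i$ and a different one containing $\partial_j$. Estimate these by
Lemma~\ref{lem:model}b) with the indices $i$ and $j$, and each other factor
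$\partial^{\gamma^l}Y$ by $\delta s^{-\gamma^l}$. This gives
\[
 |\partial^\gamma G| \lesssim s_i^p s_j^p s^{-\gamma}M = s_i^{p-1}s^{-\beta}M
 ,
\]
where $\beta$ arises from $\gamma$ by subtracting $1$ from entry $i$ and $p$ from entry
$j$. Whether or not $i=j$, we have $\beta \ge 0$ and $|\beta| = |\alpha|-\alpha_j$.
Thus \eqref{eq:summand} is $\lesssim h^{p+1-|\alpha|}s_i^{p-1}M$. For $\alpha=0$, the
same argument with $i=j$ gives the bound $h^{p+1}M$. This proves \eqref{eq:claim}.

It remains to transform to the physical error $\varepsilon := F\circ Y^{-1}$. We have
\[
 \partial_iF = D\varepsilon\cdot\partial_iY
 ,\quad
 \partial_i\partial_jF = D^2\varepsilon[\partial_iY,\partial_jY]
 + D\varepsilon\cdot\partial_i\partial_jY
 .
\]
By Lemma~\ref{lem:model}, the matrix with columns $\partial_iY/s_i^{p-1}$ is bounded and
has a bounded inverse. So \eqref{eq:claim} and \eqref{eq:DY} show that the $L^2(E)$-norms
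of $(D\varepsilon)\circ Y$ and $(D^2\varepsilon)\circ Y$ are $\lesssim h^p\eta$ and
$\lesssim h^{p-1}\eta/J$, respectively. Since $J \lesssim 1$, a change of variables yields
\[
 \|D^m\varepsilon\|_{L^2(Y(E))} \lesssim
 h^{p+1-m}\|J^{-1}\cN\varphi\|_{L^2(Y(\tilde E))}
 .
\]
The cubes $\tilde E$ have bounded overlap. Summing squares and using \eqref{eq:outer}
bounds $\varphi - R_hg$ as required, and \eqref{eq:inner} bounds $\theta g-\varphi$.
\end{proof}

\begin{lemma}
\label{lem:Q}
Let $Y$ be a planar model, and let $U$ be as above. There are linear operators $Q_h$ with
\[
 \|g-Q_hg\|_{H^m} \lesssim h^{p+1-m}\tn{g}
\]
for all $g$ supported in $U/2$, such that $Q_hg$ is supported in $U$ and $(Q_hg)\circ Y$
is a D-spline.
\end{lemma}
\begin{proof}
Let $\ell$ be the affine Taylor polynomial of $g$ at the origin, and set
$Q_hg := \ell + R_h(g-\ell)$ on $U$. Lemma~\ref{lem:main} gives the estimate and shows
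that $Q_hg=\ell$ on the elements at the apex. Outside $U/2$, we have
$\chi_h(g-\ell)=-\ell$, and $\Pi$ reproduces the spline $\ell\circ Y$. Hence $Q_hg$
vanishes near $\partial U$ and can be extended by zero.
\end{proof}

In the next lemma, $g \in H^p \cap W^{2,\infty}$ is only required to be in $H^{p+1}$
between finitely many knot planes, and the $H^{p+1}$-norm in $\tn{g}$ is taken
piecewise. In an edge chart, these planes are of the form $w=\mathrm{const}$. The support
of $g$ may meet the boundary of $\Gamma$.

\begin{lemma}
\label{lem:product}
\begin{itemize}
\item[a)]
If $g$ is supported in a fixed compact part of a flat chart, then
$\|g-\Pi g\|_{H^m} \lesssim h^{p+1-m}\tn{g}$.
\item[b)]
Let $Q_h$ and $U$ belong to the standard model, and let $\Pi_w$ be the quasi-interpolant
in $w$ with any spacing $h' \in [h,1]$. If $g(y,w)$ has compact support with
$y \in U/2$, then
\[
 \|g-\Pi_wQ_hg\|_{H^m} \lesssim (h')^{p+1-m}\tn{g}
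 .
\]
\end{itemize}
If $g$ and $Dg$ vanish on the boundary, the same holds for the clamped variants.
\end{lemma}
\begin{proof}
Across a knot plane, the normal derivatives of $g$ of order less than $p$ have no jumps,
and hence neither have their tangential derivatives. Likewise, boundary conditions are
inherited by tangential derivatives. So \eqref{eq:err} applies wherever it is used below.

a) In the $j$th summand of \eqref{eq:tele}, split $\alpha=(\alpha',\alpha_j,\alpha'')$,
where $|\alpha| \le 2$. Use \eqref{eq:stab} with $l=0$ in the first $j-1$ directions and
\eqref{eq:err} with $l=p+1-|\alpha''|$ in direction $j$. The derivative $\partial^\alpha$
of that summand then has norm
\[
 \lesssim h^{-|\alpha'|}h^{l-\alpha_j}\|\partial_j^l\partial^{\alpha''}g\|_{L^2}
 \lesssim h^{p+1-|\alpha|}\tn{g}
 .
\]
b) Write $I-\Pi_wQ_h = (I-\Pi_w) + \Pi_w(I-Q_h)$. The first term is treated as in a). For
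the second one and $k+|\alpha| \le 2$, estimate \eqref{eq:stab} and Lemma~\ref{lem:Q} give
\[
 \|\partial_w^k\partial_y^\alpha\Pi_w(I-Q_h)g\|_{L^2}
 \lesssim (h')^{-k}h^{p+1-|\alpha|}\Big(\int\tn{g(\cdot,w)}^2\,dw\Big)^{1/2}
 .
\]
The last factor is $\lesssim \tn{g}$, and $h \le h'$.
\end{proof}

The approximant in b) equals $\sum_a (Q_h\lambda_ag)(y)\,B_a(w)$. Its pullback is
therefore a spline that satisfies condition ii) of Definition~\ref{def:D}. Our last lemma
shows that spatial models always exist.

\begin{lemma}
\label{lem:spatial}
For $d=3$, every pole has a spatial model for each sufficiently small dyadic $b>0$.
\end{lemma}
\begin{proof}
The link of the pole is a simplicial $2$-sphere. By Steinitz' theorem \cite{Ziegler}, it
is the boundary complex of a convex polytope, which we place with the origin in its
interior. Let $e_j$ be the vertex belonging to ray $j$, and orient each orthant by the
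sign of $\det[e_1,e_2,e_3]$.

Fix $j$, with $C^j=C_n$. Identify the plane $e_j^\perp$ with $\C$ so that
$\det[y,y',e_j]$ and $\det[y,y']$ have the same sign. The projections $c_k$ of the
neighbors of $e_j$ to this plane, numbered counterclockwise, wind once around the origin
and satisfy $\det[c_k,c_{k+1}]>0$. We construct a spline $\xi=\xi_j$ with values in
$e_j^\perp$ such that, on the square $[0,b]^2$ of the $k$th quadrant of $C_n$,
\begin{equation}
\label{eq:xi}
\begin{gathered}
 \det[\partial_u\xi,\partial_v\xi]>0,\\
 \det[c_k,\partial_v\xi]>0 \ \text{ for } u=b
 ,\qquad
 \det[\partial_u\xi,c_{k+1}]>0 \ \text{ for } v=b
 .
\end{gathered}
\end{equation}
If $n \neq 4$, the apex is exempt from the first condition, and we require $\xi=X$ near it.

For $n=4$, take the bilinear map from $[-b,b]^2$ onto the convex quadrilateral
$\{y : y\cdot c_k \le |c_k| \text{ for all } k\}$ that sends the side crossing ray $k$ to
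the side with outer normal $c_k$.

For $n \neq 4$, interpolate lengths and arguments linearly to obtain vectors $c_k(t)$ with
$c_k(0)=\omega^k$ and $c_k(1)=c_k$. Consecutive angles stay in $(0,\pi)$. The functions
$N_k(v)=c_k(t)(1+\ii v)$ thus define planar models $X^t$ with $X^0=X$, and
Lemma~\ref{lem:model} holds for them uniformly in $t \in [0,1]$. For $u=b$,
\[
 \det[c_k,\partial_vX^1] = b^p|c_k|^2 + p\,v^{p-1}\det[c_k,(1-\ii b)c_{k+1}]
 ,
\]
which is positive for small $b$. The side $v=b$ is symmetric.

Now let $t$ depend on the point. Choose $r>0$ with $|X|>r$ on the sides $u=b$ and $v=b$.
Choose a smooth $\phi:\R\to[0,1]$ with $\phi=1$ on $(-\infty,0]$ and $\phi=0$ on
$[1,\infty)$, and put
\[
 t := \phi\big(\kappa\ln(r/|X|)\big)
 ,\quad
 \tilde\xi := X^t
 .
\]
Then $\tilde\xi$ is $C^1$, equals $X$ near the apex, and equals $X^1$ near the sides. With
the planar quantities $\rho$ and $s_i$, we have $|\partial_tX^t| \lesssim \rho^p$ and
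$|\partial_it| \lesssim \kappa s_i^{p-1}/\rho^p$. The variation of $t$ therefore changes
the $i$th column of $DX^t$ by $O(\kappa s_i^{p-1})$. By Lemma~\ref{lem:model}b) and c),
the determinant stays positive for small $\kappa>0$. So $\tilde\xi$ satisfies
\eqref{eq:xi}. As the spacing tends to zero, the splines $\xi := X+\Pi(\tilde\xi-X)$
converge to $\tilde\xi$ in $C^1$ and equal $X$ on a fixed neighborhood of the apex. Hence
they eventually satisfy \eqref{eq:xi} as well.

Finally, set $N_j := e_j+\varepsilon\xi_j$ with $\varepsilon>0$. Property i) of
Definition~\ref{def:spatial} is clear. The three determinants in ii) are
\[
 \det[e_1,e_2,e_3]+O(\varepsilon)
 ,\quad
 \varepsilon\det[\partial_1\xi_3,e_2,e_3]+O(\varepsilon^2)
 ,\quad
 \varepsilon^2\det[\partial_1\xi_3,\partial_2\xi_3,e_3]
 .
\]
By \eqref{eq:xi}, they have the required signs for small $\varepsilon$.
\end{proof}

\section{Approximation order and existence}
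\label{sec:result}

We can now prove that D-splines approximate with the same order as tensor product splines
on a cube.

\begin{theorem}
\label{thm:approx}
Let $d \in \{2,3\}$, and let $\bx$ be a D-map of degree $p \ge 2$ with image $\Omega$.
There is a constant $c$ such that, for all sufficiently small $h$ and every
$f \in H^{p+1}(\Omega)\cap W^{2,\infty}(\Omega)$, some $f_h \in V_h$ satisfies
\[
 \|f-f_h\|_{H^m(\Omega)} \le
 c\,h^{p+1-m}\big(\|f\|_{H^{p+1}(\Omega)}+\|f\|_{W^{2,\infty}(\Omega)}\big)
 ,\quad m=0,1,2.
\]
If $f \in H^2_0(\Omega)$, then $f_h$ can be chosen in $V_h\cap H^2_0(\Omega)$.
\end{theorem}
For $p \ge 3$, the $W^{2,\infty}$-norm can be omitted by Sobolev's embedding theorem.
\medskip

\begin{proof}
Near a pole, $\bx$ is an invertible affine function of $Y$. In flat charts and in
sufficiently thin edge charts, it is a piecewise polynomial $W^{p,\infty}$-diffeomorphism.
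So $H^m$-norms on $\Omega$ and in the charts are equivalent for $m \le 2$.

For each pole $\nu$, let $\ell_\nu$ be the affine Taylor polynomial of $f$ at $\bx(\nu)$,
and let $\psi_\nu \in V_{h_0}$ be its truncation at level $h_0$. Let $\chi_\nu$ be a
smooth cutoff function that equals one near $\bx(\nu)$. Its support is chosen so small,
independently of $f$, that $\psi_\nu=\ell_\nu$ there. Write
\[
 f = \sum_\nu\psi_\nu + \sum_\nu\chi_\nu(f-\ell_\nu) + f_0
 .
\]
The first sum lies in $V_h$. The function $f_0$ vanishes near all poles. A fixed smooth
partition of unity on $\Omega$ splits it into parts supported in flat charts and thin edge
charts. In these charts, the parts have the piecewise regularity required in
Lemma~\ref{lem:product}, with norms $\lesssim\tn{f}$. That lemma, with $h'=h$, gives
approximants of the desired order, and they extend by zero to D-splines. Only $f_0$ meets
the boundary. If $f \in H_0^2(\Omega)$, we use the clamped variants for it.

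It remains to approximate $g := \chi_\nu(f-\ell_\nu)$, which we regard as a function in the
pole chart. It has small support and satisfies $g(0)=0$, $Dg(0)=0$, and
$\tn{g}\lesssim\tn{f}$. For $d=2$, Lemma~\ref{lem:Q} completes the proof.

Let $d=3$. For each singular ray $j$, consider the diffeomorphism
\[
 \Phi_j(y,w) := w^p(e_j+L_jy)
 ,\quad y \in U,\ w>0.
\]
Here the disc $U$ from Lemma~\ref{lem:Q} is so small that \eqref{eq:product} holds for
$X \in U$ and that the images of the $\Phi_j$ are disjoint. Choose $\theta_j$ homogeneous
of degree zero and smooth off the origin, equal to one near the direction $e_j$, and
supported in the cone corresponding to $y \in U/2$. With $\theta := 1-\sum_j\theta_j$,
Lemma~\ref{lem:main} approximates $\theta g$ by a D-spline with the desired order.

We decompose $\theta_jg$ into shells. Let $\vartheta$ be smooth and supported in an
annulus, with $\sum_{\tau \in 2^\Z}\vartheta(\cdot/\tau^p)=1$ off the origin, and set
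\[
 g_\tau := \vartheta(\cdot/\tau^p)\,\theta_j\,g
 .
\]
Since $g$ has small support, only small $\tau$ occur. The sum of the $g_\tau$ with
$\tau^p<h^{p-1}$ is bounded by \eqref{eq:inner}, and we approximate it by zero.

For each remaining $\tau$, the function $\hat g_\tau := g_\tau(\tau^p\,\cdot)$ is supported
in a fixed annulus. There, the derivatives of $g(\tau^p\,\cdot)$ of order at most two are
$\lesssim\tau^{2p}\tn{g}$. Those of order $k \ge 3$ have $L^2$-norm
$\lesssim\tau^{pk-3p/2}\tn{g}$. Hence
\[
 \tn{\hat g_\tau} \lesssim \tau^{3p/2}\tn{g}
 .
\]
By \eqref{eq:product}, we have $Y/\tau^p=\Phi_j(X,w)$ with $w=\sigma_j/\tau$. In this
variable, the knots have spacing $h'=h/\tau \le h^{1/p}$. Apply
Lemma~\ref{lem:product}b) to $\hat g_\tau\circ\Phi_j$, which is supported in a fixed
compact subset of the domain of $\Phi_j$. The approximant is supported where
$\sigma_j\approx\tau$. As $h/\tau$ is small, it vanishes on the elements meeting the box,
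so it is a D-spline. After scaling back, the $m$th derivatives of the error have
$L^2$-norm
\[
 \lesssim \tau^{3p/2-pm}\,(h/\tau)^{p+1-m}\,\tau^{3p/2}\tn{g}
 = h^{p+1-m}\,\tau^{1+(2-m)(p-1)}\tn{g}
 .
\]
The exponent of $\tau$ is at least one, so the sum over $\tau$ is
$\lesssim h^{p+1-m}\tn{g}$.
\end{proof}

As an application, let $f \in H^2_0(\Omega)$ solve the clamped biharmonic problem. By
C\'ea's lemma, the Galerkin solutions in $V_h\cap H_0^2(\Omega)$ have $H^2$-error
$\lesssim h^{p-1}\tn{f}$. Since smooth functions of compact support are dense in
$H_0^2(\Omega)$, they also converge when $f$ has no additional regularity. The next theorem
shows that the required geometry maps are available on every mesh of a domain.

\begin{theorem}
\label{thm:exist}
Let $d \in \{2,3\}$, let $\Gamma$ be a mesh, and let $\bx_0:\Gamma\to\R^d$ be continuous and
injective. For every $p \ge 2$ and $\varepsilon>0$, there are models at the poles, a spacing
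$h_0$, and a D-map $\bx$ of degree $p$ with $|\bx-\bx_0|<\varepsilon$ on $\Gamma$. Moreover,
for any choice of models, every $C^1$-embedding of $\Gamma^*$ into $\R^d$ is a $C^1$-limit of
D-maps.
\end{theorem}
\begin{proof}
We first show that $\bigcup_hW_h$ is dense in $C^1(\Gamma^*)$. Given $g \in C^1(\Gamma^*)$,
subtract the truncations of its affine Taylor polynomials at the poles. The difference and
its derivative vanish at the poles. Cutting it off in shrinking neighborhoods of the poles
therefore changes it arbitrarily little in $C^1$. By a partition of unity and mollification
in the charts, it suffices to treat a smooth function $g$ with compact support in a flat
chart or an edge chart. In a flat chart, $\Pi g \to g$ in $C^1$.

In an edge chart, let $T_0,T_1,T_2$ be planar truncations of $1,y_1,y_2$ with small support.
Set $a_0(w) := g(0,w)$ and $[a_1(w),a_2(w)] := D_yg(0,w)$. The function $\sum_ka_kT_k$ is the
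$C^1$-limit of the D-splines $\sum_k(\Pi a_k)T_k$. The difference $g-\sum_ka_kT_k$ is
$O(|y|^2)$, and its derivative is $O(|y|)$. So it can be cut off near $y=0$ with an
arbitrarily small change in $C^1$. What remains is covered by flat charts. This proves
density.

Since $\Gamma^*$ is compact, its embeddings into $\R^d$ form an open set in $C^1$. An element
of $W_h^d$ that is close enough to an embedding is thus a D-map, with $h$ in the role of
$h_0$. This proves the second assertion.

For the first one, take standard models if $d=2$, and the models of Lemma~\ref{lem:spatial}
if $d=3$. Let $\pi:\Gamma\to\Gamma^*$ be the quotient map. There is a homeomorphism
$H:\Gamma^*\to\Gamma$ such that $H\circ\pi$ moves points by $O(b)$. For $d=2$ it is the
identity. For $d=3$, rescale radially in each cone so that the range $[b,2b]$ of $\max_ju_j$
is stretched to $[0,2b]$. For small $b$, the map $\bx_0\circ H\circ\pi$ is uniformly close to
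$\bx_0$.

By invariance of domain, $\bx_0\circ H$ maps the interior of $\Gamma^*$ homeomorphically onto
an open subset of $\R^d$. We use two classical theorems. Every $C^1$-manifold has a compatible
smooth structure \cite[Chapter~2]{Hirsch}. Every homeomorphism between smooth manifolds
without boundary of dimension at most three can be approximated by diffeomorphisms, uniformly
on compact sets \cite[Section~6]{Munkres}.

Further, there is a $C^1$-embedding of $\Gamma^*$ into its own interior that is arbitrarily
close to the identity. To obtain it, cover the boundary by finitely many charts and compose
small inward translations, localized by cutoff functions. Following this embedding by a
diffeomorphism that approximates $\bx_0\circ H$ on its compact image gives a $C^1$-embedding
of $\Gamma^*$ into $\R^d$ that is uniformly close to $\bx_0\circ H$. The second assertion now
provides $\bx$.
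\end{proof}

The geometry map is chosen once. Refinement changes neither $\bx$ nor $\Omega$, and all spaces
$V_h$ are isoparametric. At a pole, their elements are affine on a neighborhood that shrinks
with $h$. In particular, for $d=p=2$ they satisfy all conditions of
\cite[Theorem~4.2]{Reif23}. Theorem~\ref{thm:approx} shows that this strong restriction costs
no order of approximation.

\section{Conclusion}

With geometry maps that degenerate to order $p$, splines of degree $p$ and smoothness
$C^{p-1}$ extend to unstructured quadrilateral and hexahedral meshes. They remain nested,
have a local nonnegative basis, and approximate with optimal order in the norms relevant for
equations of second and fourth order. Multiple knots, degree elevation, and local refinement
are not needed. Three questions are left open.

First, Theorem~\ref{thm:exist} gives no bound on $h_0$, and it approximates a prescribed
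domain instead of reproducing it. For applications, one would like an algorithm that computes
coarse D-maps with a given spline boundary.

Second, elements next to a pole have diameter of order $h^p$ and are anisotropic. We have not
studied quadrature, preconditioning, or the dependence of the constants on $p$.

Third, second derivatives of functions in $V_h$ vanish at the poles, and we make no claim on
approximation in $H^m$ for $m \ge 3$. Optimal spaces for equations of order six or more will
presumably have to reproduce quadratics there.

\begin{thebibliography}{99}

\bibitem{Bazilevs}
Y.~Bazilevs, L.~Beir\~ao da Veiga, J.A.~Cottrell, T.J.R.~Hughes, G.~Sangalli.
Isogeometric analysis: approximation, stability and error estimates for $h$-refined meshes.
{\em Math. Models Methods Appl. Sci.} 16 (2006), 1031--1090.

\bibitem{CST}
A.~Collin, G.~Sangalli, T.~Takacs.
Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces.
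{\em Comput. Aided Geom. Design} 47 (2016), 93--113.

\bibitem{HTT}
F.~Hasanova, S.~Takacs, T.~Takacs.
Robust approximation error estimates for analysis-suitable $G^1$ isogeometric multi-patch
discretizations. arXiv:2605.13270, 2026.

\bibitem{Hirsch}
M.W.~Hirsch. {\em Differential Topology}. Springer, 1976.

\bibitem{KV}
M.~Kapl, V.~Vitrih.
$C^1$ isogeometric spline space for trilinearly parameterized multi-patch volumes.
arXiv:2101.00404, 2021.

\bibitem{KTC}
K.J.~Koh, D.~Toshniwal, F.~Cirak.
An optimally convergent smooth blended B-spline construction for semi-structured
quadrilateral and hexahedral meshes. arXiv:2111.04401, 2021.

\bibitem{MaMa}
Y.~Ma, W.~Ma.
A subdivision scheme for unstructured quadrilateral meshes with improved convergence rate for
isogeometric analysis. {\em Graphical Models} 106 (2019), 101043.

\bibitem{Munkres}
J.~Munkres.
Obstructions to the smoothing of piecewise-differentiable homeomorphisms.
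{\em Ann. of Math.} 72 (1960), 521--554.

\bibitem{NP}
T.~Nguyen, J.~Peters.
Refinable $C^1$ spline elements for irregular quad layout.
{\em Comput. Aided Geom. Design} 43 (2016), 123--130.

\bibitem{Peters91}
J.~Peters.
Parametrizing singularly to enclose vertices by a smooth parametric surface.
{\em Proc. Graphics Interface}, 1991.

\bibitem{Peters20}
J.~Peters.
Refinable tri-variate $C^1$ splines for box-complexes including irregular points and irregular
edges. {\em Comput. Aided Geom. Design} 80 (2020).

\bibitem{Reif97}
U.~Reif.
A refinable space of smooth spline surfaces of arbitrary topological genus.
{\em J. Approx. Theory} 90 (1997), 174--199.

\bibitem{Reif98}
U.~Reif.
TURBS---topologically unrestricted rational B-splines.
{\em Constr. Approx.} 14 (1998), 57--77.

\bibitem{Reif23}
U.~Reif.
Sobolev regularity of isogeometric finite element spaces with degenerate geometry map.
arXiv:2306.13494, 2023.

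\bibitem{Schumaker}
L.L.~Schumaker. {\em Spline Functions: Basic Theory}. 3rd ed., Cambridge University Press, 2007.

\bibitem{Takacs}
T.~Takacs.
Approximation properties over self-similar meshes of curved finite elements and applications
to subdivision based isogeometric analysis. arXiv:2307.10403, 2023.

\bibitem{TT}
T.~Takacs, D.~Toshniwal.
Almost-$C^1$ splines: biquadratic splines on unstructured quadrilateral meshes and their
application to fourth order problems.
{\em Comput. Methods Appl. Mech. Engrg.} 403 (2023), 115640.

\bibitem{TSHH}
D.~Toshniwal, H.~Speleers, R.R.~Hiemstra, T.J.R.~Hughes.
Multi-degree smooth polar splines: a framework for geometric modeling and isogeometric analysis.
{\em Comput. Methods Appl. Mech. Engrg.} 316 (2017), 1005--1061.

\bibitem{TSH}
D.~Toshniwal, H.~Speleers, T.J.R.~Hughes.
Smooth cubic spline spaces on unstructured quadrilateral meshes with particular emphasis on
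extraordinary points: geometric design and isogeometric analysis considerations.
{\em Comput. Methods Appl. Mech. Engrg.} 327 (2017), 411--458.

\bibitem{YP}
J.~Youngquist, J.~Peters.
Solving biharmonic equations with tri-cubic $C^1$ splines on unstructured hex meshes.
{\em Axioms} 11 (2022).

\bibitem{ZT}
S.H.~Zahra, T.~Takacs.
Constructing $C^1$ limit surfaces from unstructured splines via averaging and refinement.
arXiv:2606.07149, 2026.

\bibitem{Ziegler}
G.M.~Ziegler. {\em Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
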